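# The critical temperature of disordered hard-core bosons on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core bosons in a random potential, the Ma–Lee model of a disordered superconductor, on random regular graphs of degree $K$. We prove that at weak coupling the condensation temperature is asymptotic to its BCS value, prefactor included, as soon as this value exceeds the hopping amplitude by a logarithmic factor. This establishes, in that regime, a prediction of Feigel'man, Ioffe and Mézard. In particular the ground state is condensed for hoppings down to $(1+o(1))/(2\rho_0K\log K)$, where $\rho_0$ is the density of the potential at the Fermi level. This is twice the conjectured superfluid–insulator threshold. The proof combines an exact stability inequality, valid on any graph and in any potential, with an infrared bound that does not use reflection positivity.

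## I. Introduction

Anderson argued in 1959 that non-magnetic disorder leaves the transition temperature of a superconductor at its BCS value [1]. Ma and Lee [2] observed that the argument may survive when the electronic states are localized. Each state is then empty or holds a Cooper pair, and the pairs form a gas of hard-core bosons in a random potential. This gas is also a basic model for the superfluid to Bose glass transition [3].

Consider a simple $K$-regular graph with vertex set $V$, $|V|=N$, and adjacency matrix $A$. The Hamiltonian acts on $(\mathbb C^2)^{\otimes V}$ as
$$H=\sum_x\xi_xn_x-t\sum_{x,y}A_{xy}\,b_x^\dagger b_y ,\qquad t=\frac{\lambda}{K}.\tag{1}$$
Here $b_x$ is the spin-$\frac12$ lowering operator at $x$, $n_x=b_x^\dagger b_x$, and $\lambda>0$ is the coupling. The energies $\xi_x$, measured from the chemical potential, are independent with density $\rho$. We write $\langle\cdot\rangle$ for the Gibbs state at temperature $T=1/\beta$, and define the state at $T=0$ as its limit. The gas is *condensed* if
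$$f_N(T)=\frac1{N^2}\sum_{x,y}\langle b_x^\dagger b_y\rangle\tag{2}$$
stays away from zero when $N\to\infty$, with $K$ and $\lambda$ fixed.

Mean-field theory predicts condensation below the BCS temperature $T_0$, defined by
$$\lambda F(T_0)=1,\qquad F(T)=\int\rho(\xi)\chi_T(\xi)\,d\xi,\qquad \chi_T(\xi)=\frac{\tanh(\xi/2T)}{\xi}.\tag{3}$$
If $\rho$ is bounded, and continuous at $0$ with $\rho_0=\rho(0)>0$, then
$$\log\frac1{T_0}=\frac{1+o(1)}{2\rho_0\lambda}\qquad(\lambda\to0).\tag{4}$$
For the uniform law on $[-1,1]$ one finds the familiar $T_0\simeq1.13\,e^{-1/\lambda}$.

The validity of this prediction at finite connectivity was investigated by Ioffe and Mézard [4] and by Feigel'man, Ioffe and Mézard [5]. They applied an approximate cavity method on the Bethe lattice, that is, the random regular graph. In our units they found that the critical temperature equals $T_0$ for $\log K\gtrsim1/(4\rho_0\lambda)$, and that order disappears at $\log K\simeq1/(2e\rho_0\lambda)$. Yu and Müller [6] pointed out that self-energy corrections modify the second constant. They conjectured that the ground state orders at $t\simeq1/(4\rho_0K\log K)$. This is the delocalization threshold of a single particle, predicted in [7] and proved by Bapst [8]. A numerical study on Cayley trees can be found in [9].

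Much less has been proved. Reflection positivity gives condensation on $\mathbb Z^d$ at half filling, in a vanishing or staggered potential [10–12], but it does not tolerate disorder. The disordered model has been solved on the complete graph [13]. Without disorder, the ground state energy of the Bose–Hubbard model is known to converge to its mean-field value as $K\to\infty$ at fixed $\lambda$ [14]. A Simon–Lieb inequality for (1) was obtained recently by Heeney, Lis, Ryan and Ueltschi [15]. We know of no proof of condensation for (1) with a random potential on graphs of bounded degree, and of no determination of its critical temperature. The purpose of this paper is to provide both.

Fix $\epsilon\in(0,1/4)$ and a sequence of $K$-regular graphs with $N\to\infty$. We use the following assumptions.

**(A)** The density $\rho$ is bounded, and it is continuous and positive at $0$.

**(B)** All eigenvalues of $A$ but one lie in $[-K^{1-\epsilon},K^{1-\epsilon}]$.

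**(C)** For every $r$, the proportion of vertices whose ball of radius $r$ induces a tree tends to one.

For $K>16$, random regular graphs satisfy (B) and (C) with probability tending to one. Indeed their nontrivial eigenvalues are at most $2\sqrt{K-1}+o(1)$ in modulus [16], and they have a bounded expected number of cycles of each length [17].

**Theorem 1.** *Assume (A). There is $\lambda_0>0$, depending only on $\rho$ and $\epsilon$, such that the following holds whenever*
$$\lambda\le\lambda_0\qquad\text{and}\qquad KT_0\ge\lambda^{-2}.\tag{5}$$

*(i) Under (B), with probability tending to one as $N\to\infty$,*
$$f_N(T)\ge T_0^{\,100/\epsilon^2}\qquad\text{for all }0\le T\le(1-\epsilon)T_0 .$$

*(ii) Under (C), $\mathbb Ef_N(T)\to0$ for every $T\ge(1+\epsilon)T_0$.*

On random regular graphs the ratio of the critical temperature to $T_0$ therefore tends to one as $\lambda\to0$, uniformly in the degrees allowed by (5). That condition reads $T_0\ge t/\lambda^3$. It asks that the thermal window $|\xi|\lesssim T_0$ contain about $\log^2(1/T_0)$ neighbours of a site, or more. Together with (4), the theorem gives:

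**Corollary 1.** *Assume (A), and let $t=g/(K\log K)$ with $g>1/(2\rho_0)$. For $K$ large, the ground state on the random $K$-regular graph is condensed with probability tending to one as $N\to\infty$. The critical temperature is $(1+o(1))T_0=K^{-1/(2\rho_0g)+o(1)}$ as $K\to\infty$.*

These statements are out of reach of a comparison of free energies. On a random regular graph, replacing $A$ by its mean costs an energy of order $t\sqrt K$ per site, while condensation gains only about $T_0^2$. That route requires $K\gtrsim T_0^{-4}$ up to logarithms, instead of $K\gtrsim T_0^{-1}$.

We do not reach the constant conjectured in [6]. The window $1/(4\rho_0)<g\le1/(2\rho_0)$ is not covered, and we do not prove that the ground state is insulating for small $g$.

Section II reduces the theorem to three lemmas and proves the first, the stability inequality. Section III proves the other two, and Section IV lists open questions. The correlation inequalities and the estimates on the potential are proved in the appendix.

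## II. The two-point function and the stability inequality

### A. Strategy of the proof

For $\Lambda\subset V$, keep only the terms of $H$ supported in $\Lambda$, and write $O(s)=e^{sH}Oe^{-sH}$ for the corresponding evolution. The two-point function is
$$G^\Lambda_{xy}(s)=\langle b_x(s)\,b_y^\dagger\rangle_\Lambda,\qquad 0<s<\beta .$$
It is set to zero if $x$ or $y$ lies outside $\Lambda$, and we omit the superscript when $\Lambda=V$. We regard $s$ as a point of the circle $\mathbb R/\beta\mathbb Z$. Convolution on the circle is denoted by $*$, and integration over it by a hat.

In the occupation basis $e^{-sH}$ is symmetric with nonnegative entries. Hence $G^\Lambda(s)$ is a symmetric matrix with nonnegative entries, and they are at most $1$ by Hölder's inequality. For an isolated site the two-point function is
$$G^0_x(s)=\frac{e^{-s\xi_x}}{1+e^{-\beta\xi_x}},\qquad \widehat{G^0_x}=\chi_T(\xi_x)\le\frac1{|\xi_x|}.$$
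The influence of its neighbours on a site will be measured by
$$k_x=\sup_s\;t\sum_yA_{xy}G_{xy}(s).$$

**Lemma 1 (stability).** *Take any finite graph, any $t,T>0$, and any nonzero energies $\xi_x$. If $0\le u_x\le\max\big(0,\chi_T(\xi_x)-4k_x/\xi_x^2\big)$ for all $x$, then*
$$t\sum_{x,y}A_{xy}u_xu_y\le\sum_xu_x .\tag{6}$$

From now on we write $\theta=T_0$, and $\lambda$ is small enough. The constants $C$ and $c$ depend only on $\rho$ and $\epsilon$.

The next lemma provides a vector that violates (6). It also shows that the corrections $k_x$ are too small to matter unless there is a condensate.

**Lemma 2 (infrared bound).** *Assume (A), (B) and (5). With probability tending to one as $N\to\infty$, there is a set $D\subset V$ with the following properties. The vector $\bar u_x=\chi_{(1-\epsilon)\theta}(\xi_x)\mathbf 1_D(x)$ satisfies*
$$\max_{x\in D}\,t(A\bar u)_x\le2,\qquad t\sum_{x,y}A_{xy}\bar u_x\bar u_y-\sum_x\bar u_x\ge\rho_0\epsilon N ,\tag{7}$$
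*and for every $T>0$,*
$$\frac1N\sum_{x\in D}\frac{k_x}{\xi_x^2}\le C\lambda+\theta^{-90/\epsilon^2}f_N(T).\tag{8}$$

These two lemmas imply Theorem 1(i). Let $0<T\le(1-\epsilon)\theta$ and put $e_x=\min(\bar u_x,4k_x/\xi_x^2)$, which vanishes outside $D$. Since $\chi_T$ decreases with $T$, Lemma 1 applies to $u=\bar u-e$. Using (7),
$$0\ge t\sum_{x,y}A_{xy}u_xu_y-\sum_xu_x\ge\rho_0\epsilon N-2\sum_xe_x\,t(A\bar u)_x\ge\rho_0\epsilon N-16\sum_{x\in D}\frac{k_x}{\xi_x^2}.$$
By (8), $f_N(T)\ge c\,\theta^{90/\epsilon^2}\ge\theta^{100/\epsilon^2}$. The bound passes to the limit $T\to0$.

**Lemma 3 (decay).** *Assume (A) and (5), and let $T\ge(1+\epsilon)\theta$. There is $\bar q<1$, depending only on $\lambda$, $\rho$ and $\epsilon$, with the following property. If the ball of radius $r$ around a vertex $o$ induces a tree, then $\mathbb E\langle b_o^\dagger b_v\rangle\le\bar q^{\,r+1}$ for every $v$ outside this ball.*

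Under (C) this gives $\limsup_N\mathbb Ef_N(T)\le\bar q^{\,r+1}$ for every $r$, which is Theorem 1(ii).

### B. Two correlation inequalities

**Proposition 1.** *On any finite graph, for any potential and any $t,T>0$, the following hold for $0<s<\beta$.*

*(a) If $x\in\Lambda'\subset\Lambda$ and $v\in\Lambda$, then*
$$G^\Lambda_{xv}\le G^{\Lambda'}_{xv}+t\sum_{y\in\Lambda',\,z\in\Lambda\setminus\Lambda'}A_{yz}\;G^{\Lambda'}_{xy}*G^\Lambda_{zv}.\tag{9}$$

*(b) If $x\ne y$ and $\nu_x$ is either $n_x$ or $1-n_x$, then for every $v$,*
$$\langle(\nu_xb_y)(s)\,b_v^\dagger\rangle\le\langle\nu_x\rangle\,G_{yv}(s)+\langle b_x^\dagger b_y\rangle\,G_{xv}(s).\tag{10}$$

Inequality (9) is the Simon–Lieb inequality of [15], written for the operators $b_x$. Inequality (10) says that this four-point function is at most the value given by Wick's rule. It is the continuous-time limit of an inequality for permanents due to Laddha and Pittu [18, Theorem 3.3]. The link between XY ferromagnets and perfect matchings goes back to Bravyi and Gosset [19]. We prove both inequalities in Appendix 1.

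### C. Proof of the stability inequality

Let $\nu_x=n_x$ if $\xi_x>0$, and $\nu_x=1-n_x$ if $\xi_x<0$. Set
$$\sigma_x=1-2\langle\nu_x\rangle,\qquad \kappa_x=t\sum_yA_{xy}\langle b_x^\dagger b_y\rangle\le k_x .$$
The equation of motion is
$$[H,b_x]=-\xi_xb_x+t(1-2n_x)\sum_yA_{xy}b_y .$$
Use it to integrate $\partial_sG_{xv}$ over $(0,\beta)$. The boundary terms give $\langle[b_v^\dagger,b_x]\rangle=\delta_{xv}\langle2n_x-1\rangle$. After multiplying by the sign of $\xi_x$ we obtain
$$|\xi_x|\,\hat G_{xv}=\sigma_x\delta_{xv}+t\sum_yA_{xy}\int_0^\beta\big\langle\big((1-2\nu_x)b_y\big)(s)\,b_v^\dagger\big\rangle\,ds .$$
Applying (10) to the term containing $\nu_x$ yields
$$(|\xi_x|+2\kappa_x)\,\hat G_{xv}\ge\sigma_x\big(\delta_{xv}+t(A\hat G)_{xv}\big).\tag{11}$$
Summing over $v$, we see that the positive vector $m_x=\sum_v\hat G_{xv}$ satisfies
$$m_x\ge w_x\,t(Am)_x,\qquad w_x=\frac{\max(\sigma_x,0)}{|\xi_x|+2\kappa_x}.$$
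If $0\le u\le w$, the inequality $2u_xu_y\le u_x^2m_y/m_x+u_y^2m_x/m_y$ therefore gives
$$t\sum_{x,y}A_{xy}u_xu_y\le\sum_xu_x^2\,\frac{t(Am)_x}{m_x}\le\sum_xu_x .$$
This is the Collatz–Wielandt argument. Its use with a truncated $1/|x|$ test vector, to extract the logarithm at large connectivity, appears for one particle in [8].

It remains to bound $w_x$ from below. With $\Lambda'=\{x\}$, inequality (9) gives $G_{xx}(s)\le G_x^0(s)+k_x/|\xi_x|$. Let $s\uparrow\beta$ if $\xi_x>0$, and $s\downarrow0$ if $\xi_x<0$. This shows that
$$\langle\nu_x\rangle\le\frac1{1+e^{\beta|\xi_x|}}+\frac{k_x}{|\xi_x|},\qquad\text{that is,}\qquad\sigma_x\ge\tanh\frac{\beta|\xi_x|}2-\frac{2k_x}{|\xi_x|}.$$
Since $(|\xi_x|+2\kappa_x)^{-1}\ge|\xi_x|^{-1}(1-2k_x/|\xi_x|)$, we conclude that $w_x\ge\chi_T(\xi_x)-4k_x/\xi_x^2$. Lemma 1 follows. ∎

### D. Connection with the cavity approximation and sketch of proof

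This subsection is heuristic. If $\kappa_x$ is dropped and $\sigma_x$ is given its value for an isolated site, (11) becomes $m_x\ge\chi_T(\xi_x)\,t(Am)_x$. This is the linearized recursion of [4, 5], with an inequality in place of the equality. Averaged over the potential, it can hold only if $\lambda F(T)\le1$.

Below $T_0$ the corrections must therefore be large. Local fluctuations contribute about $Kt^2\log(1/T_0)\approx t$ to $k_x$, which is negligible when $T_0\gg t$. What remains must come from a condensate.

To prove this we iterate (9). Two difficulties arise. First, the resulting walk expansion diverges, since we are below $T_0$. Its growth is confined to a single direction, however, and the component in that direction is controlled by the condensate.

Second, at low temperature a site with a very small energy has an uncontrolled susceptibility. We stop the expansion at such sites and bound their contribution as if they were all in phase. They are rare enough for this to cost only a term of order $\lambda$ in (8).

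## III. Weak coupling asymptotics

### A. Elementary bounds on a positive matrix

Put $\ell=\log(1/\theta)$ and $\theta_*=\theta/\ell$. By (4), $\lambda\ell\to1/(2\rho_0)$, and (5) gives $t\le\lambda^3\theta$.

Call a site *hard* if $|\xi_x|\ge\theta^{\epsilon/2}$, and *soft* if $\theta_*\le|\xi_x|<\theta^{\epsilon/2}$. Call $x$ *good* if
$$t\sum_{y\text{ soft}}\frac{A_{xy}}{|\xi_y|}\le1-\frac\epsilon2+\frac{\epsilon^2}{64},\qquad t\sum_{y\text{ hard}}\frac{A_{xy}}{|\xi_y|}\le\frac\epsilon2+\frac{\epsilon^2}{64}.\tag{12}$$
Let $D$ be the set of good sites that are hard or soft, and let $Z=V\setminus D$. Define
$$\gamma_x=\frac{\mathbf 1_D(x)}{|\xi_x|}\le\frac1{\theta_*},\qquad h_x=t\sum_{z\in Z}A_{xz}.$$
We also write $\gamma$ for the diagonal matrix with entries $\gamma_x$. By (12),
$$t\sum_yA_{xy}\gamma_y\le2\qquad(x\in D),\tag{13}$$
which implies the first part of (7). We show in Appendix 2 that, with probability tending to one, the second part of (7) holds and
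$$\sum_x\gamma_x\le CN\ell,\qquad\sum_x\gamma_xh_x^2\le CN\theta_*^2/\ell .\tag{14}$$
From now on we fix such a potential. The rest of the proof of Lemma 2 is deterministic.

Consider the symmetric matrix $M=\gamma^{1/2}\,tA\,\gamma^{1/2}$ on $\mathbb R^D$. Let $a_x=\sqrt{\gamma_x}$ if $x$ is hard, and $a_x=0$ otherwise.

**Proposition 2.** *We have $\|M\|\le2$, and*
$$M=M'+\frac\lambda N\,aa^{\mathsf T}\qquad\text{with}\qquad\|M'\|\le q:=1-\frac{\epsilon^2}{16}.$$

*Proof.* The first bound is the Schur test with the vector $\sqrt{\gamma_x}$, using (13).

Let $M_h$ be the block of $M$ with two hard indices. Apply the Schur test to $M-M_h$, with the vector equal to $\sqrt{\gamma_x}$ on soft sites and to $(1-\epsilon/4)\sqrt{\gamma_x}$ on hard sites. By (12), the ratios for a soft row and for a hard row are at most, respectively,
$$1-\frac\epsilon2+\frac{\epsilon^2}{64}+\Big(1-\frac\epsilon4\Big)\Big(\frac\epsilon2+\frac{\epsilon^2}{64}\Big)\qquad\text{and}\qquad\frac{1-\epsilon/2+\epsilon^2/64}{1-\epsilon/4}.$$
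Both are at most $1-3\epsilon^2/32$. Finally, (B) and $K\ge1/\theta$ give
$$\Big\|M_h-\frac\lambda Naa^{\mathsf T}\Big\|\le tK^{1-\epsilon}\theta^{-\epsilon/2}\le\lambda\theta^{\epsilon/2}\le\frac{\epsilon^2}{32}.\qquad∎$$

### B. The infrared bound

We work with matrices whose entries are measures on the time circle. Products include convolution in time, and an ordinary matrix is understood to carry a Dirac mass at $s=0$.

**Step 1: the expansion.** Let $\Xi$ be the diagonal matrix with entries $\mathbf 1_D(x)G^0_x$, and let $P=\Xi\,tA+\mathbf 1_Z$. For $x\in D$, apply (9) with $\Lambda'=\{x\}$. This gives $G\le\Xi+PG$ entrywise, the rows in $Z$ being equalities. By symmetry, $G\le\Xi+GP^{\mathsf T}$.

Set $r=\lceil32\ell/\epsilon^2\rceil$, so that $q^r\le\theta^2$. Iterate each inequality $r$ times. Since $\mathbf 1_Z\Xi=0$, we obtain
$$G\le\sum_{n<2r}(\Xi\,tA)^n\Xi+P^rG(P^{\mathsf T})^r,\qquad P^r=(\Xi\,tA)^r+\sum_{n<r}(\Xi\,tA)^n\mathbf 1_Z .\tag{15}$$
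One more use of (9) gives
$$t\sum_yA_{xy}G_{xy}\le G^0_x*(tA\,G\,tA)_{xx}.$$
Insert (15) on the right. For the sum over $n$ use $G^0_x\le1$, and for the remainder use $\widehat{G^0_x}\le\gamma_x$. With $R=tAP^r$, we find for $x\in D$
$$k_x\le\frac1{\gamma_x}\sum_{n<2r}(M^{n+2})_{xx}+\gamma_x\sup_s\,(RGR^{\mathsf T})_{xx}(s).\tag{16}$$

**Step 2: closed walks.** By Proposition 2, all eigenvalues of $M$ but one lie in $[-q,q]$. Hence
$$\operatorname{tr}M^{n+2}\le q^n\operatorname{tr}M^2+2^{n+2}.$$
By (13) and (14), $\operatorname{tr}M^2\le2t\sum_x\gamma_x\le CNt\ell$. The first term of (16) therefore contributes to the left side of (8) at most
$$\frac1{\theta_*}\Big(Ct\ell+\frac{4^{r+1}}N\Big)\le C\lambda+\frac{4^{r+1}}{N\theta_*}.\tag{17}$$

**Step 3: a Hilbert space for the remainder.** Let $X_x=b_x+b_x^\dagger$. Since $H$ conserves the particle number,
$$S_{xy}(s):=\langle X_x(s)X_y\rangle=G_{xy}(s)+G_{xy}(-s).$$
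This function is even and continuous on the circle, and $S_{xx}(0)=1$.

Expand $S$ in a real eigenbasis of $H$, with eigenvalues $E_i$. It is a combination, with positive coefficients, of the kernels
$$(X_x)_{ij}(X_y)_{ij}\cosh\big((s-\beta/2)(E_i-E_j)\big).$$
The hyperbolic cosines have nonnegative Fourier coefficients on $[0,\beta]$. So $S_{xy}(s-s')$ is a positive semidefinite kernel. There are thus unit vectors $\psi_x(s)$ in a real Hilbert space $\mathcal H$, and isometries $U_s$ of $\mathcal H$, such that
$$(\psi_x(s),\psi_y(s'))=S_{xy}(s-s'),\qquad U_s\psi_x(s')=\psi_x(s+s').$$
A matrix of measures $Q$ acts on $\mathcal H^V$ by $(Q\phi)_x=\sum_y\int Q_{xy}(ds)\,U_s\phi_y$. Write $\psi=(\psi_x(0))_{x\in V}$. We need three facts.

First, $G\le S$ entrywise and $S$ is even. So $(RGR^{\mathsf T})_{xx}(s)$ is at most the scalar product of $(R\psi)_x$ with a reflected and translated copy of itself, which has the same norm. Hence
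$$(RGR^{\mathsf T})_{xx}(s)\le\|(R\psi)_x\|^2 .\tag{18}$$

Second, $S\ge0$ entrywise. So for nonnegative measures $\mu_z$, the norm of $\sum_z\int\psi_z(s)\,\mu_z(ds)$ increases with the measures.

Third,
$$\Big\|\frac1N\sum_z\psi_z(0)\Big\|^2=\frac1{N^2}\sum_{x,y}\langle X_xX_y\rangle\le\tilde f:=2f_N(T)+\frac1N .\tag{19}$$

**Step 4: contraction up to the condensate.** For $\phi=\psi$ or $\phi=\mathbf 1_Z\psi$, define
$$\zeta_n=\gamma^{1/2}\,tA\,(\Xi\,tA)^n\phi\in\mathcal H^D .$$
Then $\zeta_{n+1}=M\gamma^{-1}\Xi\,\zeta_n$, and $\gamma^{-1}\Xi$ is a contraction of $\mathcal H^D$. Proposition 2 gives
$$\|\zeta_{n+1}\|\le q\|\zeta_n\|+\lambda\|a\|\,\Big\|\frac1N\sum_{y\text{ hard}}\big((\Xi\,tA)^{n+1}\phi\big)_y\Big\| .\tag{20}$$

To bound the last norm, let $|s|$ be the distance from $s$ to $0$ on the circle. The formula for $G^0_y$ shows that, for $y\in D$,
$$G_y^0(s)\le e^{-\theta_*|s|/2},\qquad\int G^0_y(s)\,e^{\theta_*|s|/2}\,ds\le2\gamma_y .$$
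The function $\sum_y((\Xi\,tA)^{n+1})_{yz}$ is the sum of $t^{n+1}G^0_{y_0}*\dots*G^0_{y_n}$ over the walks $y_0\sim\dots\sim y_n\sim z$ with all $y_i\in D$. Use the first bound for $y_n$ and the second for the other sites. Then sum over $y_0,\dots,y_{n-1}$, in this order, with (13), and finally over the at most $K$ choices of $y_n$. The result is
$$\sum_y\big((\Xi\,tA)^{n+1}\big)_{yz}(s)\le\lambda4^ne^{-\theta_*|s|/2}\qquad\text{for every }z\in V .$$
The right side does not depend on $z$, and its integral is at most $\lambda4^{n+1}/\theta_*$. By the second and third facts, the last norm in (20) is at most $\lambda4^{n+1}\theta_*^{-1}\tilde f^{1/2}$.

By (14), $\|a\|^2\le CN\ell$. The last term of (20) is therefore at most $4^{n+1}\theta^{-1}(N\tilde f)^{1/2}$, and by induction
$$\|\zeta_n\|\le q^n\|\zeta_0\|+4^{n+1}\theta^{-1}(N\tilde f)^{1/2}.\tag{21}$$
The initial terms are bounded by the triangle inequality and (14):
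$$\|\zeta_0\|^2\le\lambda^2\sum_x\gamma_x\le N\quad(\phi=\psi),\qquad\|\zeta_0\|^2\le\sum_x\gamma_xh_x^2\le\frac{CN\theta_*^2}\ell\quad(\phi=\mathbf 1_Z\psi).$$

**Step 5: conclusion.** By (15), $\gamma^{1/2}R\psi$ is the vector $\zeta_r$ for $\phi=\psi$, plus the sum over $n<r$ of the vectors $\zeta_n$ for $\phi=\mathbf 1_Z\psi$. Hence (21) gives
$$N^{-1/2}\|\gamma^{1/2}R\psi\|\le\theta^2+C\theta_*\ell^{-1/2}+4^{r+2}\theta^{-1}\tilde f^{1/2}.$$
By (18), the second term of (16) contributes to the left side of (8) at most
$$\frac{\|\gamma^{1/2}R\psi\|^2}{N\theta_*^2}\le\frac C\ell+16^{r+3}\theta^{-6}\Big(f_N(T)+\frac1N\Big)\le C\lambda+\theta^{-90/\epsilon^2}\Big(f_N(T)+\frac1N\Big).$$
Add this to (17). The terms in $1/N$ do not depend on $T$, and they are smaller than $\lambda$ for $N$ large. This proves (8), and Lemma 2. ∎

### C. Decay of correlations above the BCS temperature

Let $T\ge(1+\epsilon)\theta$, so that $t\beta\le\lambda^3$. By (24) below,
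$$\lambda F(T)\le1-\lambda\rho_0\epsilon .$$
For $\lambda$ small we thus have $\bar q:=(1-\lambda\rho_0\epsilon)(1+2\lambda^3)<1$.

Let $\Lambda$ be the ball of Lemma 3, rooted at $o$. For $x\in\Lambda$, let $\Lambda_x$ consist of $x$ and its descendants, and put
$$\Gamma_x=\hat G^{\Lambda_x}_{xx}\le\beta .$$
If $y$ is a child of $x$ and $v\in\Lambda_y$, then (9) with $\Lambda'=\Lambda_y$ gives
$$\hat G^{\Lambda_x}_{vx}\le t\,\hat G^{\Lambda_y}_{vy}\,\Gamma_x .\tag{22}$$
Now apply (9) with $\Lambda'=\{x\}$, then (22) with $v=y$, and then $\Gamma_x\le\beta$. This yields
$$\Gamma_x\le\chi_T(\xi_x)\Big(1+t^2\beta\sum_{y\text{ child of }x}\Gamma_y\Big).\tag{23}$$
The two factors on the right are independent. If $\mathbb E\Gamma_y\le1/\lambda$ for all children, then $\mathbb E\Gamma_x\le F(T)(1+t\beta)\le1/\lambda$. By induction from the leaves, this bound holds throughout $\Lambda$.

Let $v$ be at depth $r$. Iterating (22) gives $\hat G^\Lambda_{ov}\le t^r\prod_x\Gamma_x$, the product being over the $r+1$ sites of the path from $o$ to $v$. Bound each factor by (23), replacing $\Gamma_y$ by $\beta$ for the child $y$ that lies on the path. The resulting bounds depend on disjoint sets of energies. Each has mean at most
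$$F(T)(1+t^2\beta^2+t\beta)\le\bar q/\lambda .$$
Hence $\mathbb E\hat G^\Lambda_{ov}\le t^r(\bar q/\lambda)^{r+1}$.

Finally let $v'\notin\Lambda$. There are at most $K^r$ sites at depth $r$, each with at most $K$ neighbours outside $\Lambda$. Inequality (9) and $G\le1$ give
$$\mathbb E\langle b_o^\dagger b_{v'}\rangle\le Kt\cdot K^r\,t^r(\bar q/\lambda)^{r+1}=\bar q^{\,r+1}.$$
This proves Lemma 3. ∎

## IV. Conclusion

We have shown that Anderson's theorem holds for the Ma–Lee model on the Bethe lattice, down to a BCS temperature that exceeds the hopping by only a logarithmic factor. The proof does not require any monotonicity in the temperature or in the hopping.

When $T_0\lesssim t$, neighbouring sites in the thermal window hybridize, and their energies are shifted by more than $T_0$. Inequality (11) bounds this shift only in absolute value. Reaching the threshold conjectured in [6] would require keeping its sign, as the one-particle theory does [7, 8]. Proving that the ground state is insulating for $t\le c/(K\log K)$ would require a many-body substitute for spectral averaging.

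Lemma 1 holds on every graph, and assumption (B) entered only through Proposition 2. On $\mathbb Z^d$ the missing ingredient is a control of the long-wavelength modes.

## Appendix

### 1. Permanents and proof of Proposition 1

Let $B$ be a square matrix with nonnegative entries and $\operatorname{per}B>0$. Write $B^{i,j}$ for $B$ without column $i$ and row $j$, and $B^{ii',jj'}$ for $B$ without two columns and two rows. Put $\Pi(B)_{ij}=\operatorname{per}B^{i,j}/\operatorname{per}B$. We claim that
$$\frac{\operatorname{per}B^{ii',jj'}}{\operatorname{per}B}\le\Pi(B)_{ij}\Pi(B)_{i'j'}+\Pi(B)_{ij'}\Pi(B)_{i'j},\tag{a}$$
and that, if $0\le B'\le B$ entrywise and $\operatorname{per}B'>0$,
$$\Pi(B)\le\Pi(B')+\Pi(B')(B-B')\Pi(B).\tag{b}$$

For (a), expand $\operatorname{per}B^{ii',jj'}\operatorname{per}B$ as a sum over pairs $(\pi,\pi')$ of matchings between columns and rows. Start at column $i$ and follow alternately edges of $\pi'$ and of $\pi$. The path ends at row $j$ or row $j'$. Exchange the two matchings along it. The new pair has the same weight, and it is counted by $\operatorname{per}B^{i',j'}\operatorname{per}B^{i,j}$ or by $\operatorname{per}B^{i',j}\operatorname{per}B^{i,j'}$. The path can be read off the new pair, so the map is injective.

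For (b), represent the entry in row $k$ and column $l$ by two parallel edges: an old edge of weight $B'_{kl}$ and a new edge of weight $(B-B')_{kl}$. Expand $\operatorname{per}B^{i,j}\operatorname{per}B'$ over pairs $(\pi,\pi')$, where $\pi'$ uses only old edges, and follow the alternating path from column $i$ to row $j$.

If this path has no new edge, exchange the matchings along it. The new pair is counted by $\operatorname{per}B\,\operatorname{per}B'^{\,i,j}$.

Otherwise, let the first new edge join row $k$ to column $l$. Exchange the matchings from column $i$ to row $k$, and delete that edge. The new pair is counted by $\operatorname{per}B^{l,j}\operatorname{per}B'^{\,i,k}$, and its weight times $(B-B')_{kl}$ is the original weight. For fixed $(k,l)$ the map is again injective. This proves (b).

We now discretize time. Let $L$ be large, $\tau=\beta/L$, and $W=I+\tau(tA-\operatorname{diag}\xi)$, a nonnegative matrix indexed by $\Lambda$. Index the occupation basis by subsets $Y\subset\Lambda$. Define an operator $\mathcal T$ by
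$$\langle Y'|\mathcal T|Y\rangle=\operatorname{per}W_{Y',Y}\quad\text{if }|Y'|=|Y|,$$
the other entries being zero. Then $\mathcal T=1-\tau H+O(\tau^2)$.

Let $B$ be indexed by $\Lambda\times\mathbb Z_L$, with diagonal entries $1$, entries $B_{(x,n+1),(y,n)}=W_{xy}$, and all other entries zero. Group the terms of the permanent according to the set of sites, in each time slice, that do not use the diagonal entry. This gives
$$\operatorname{per}B=\operatorname{Tr}\mathcal T^L .$$
Deleting column $(x,n)$ forces a particle to arrive at $x$ in slice $n$ and not to leave, so it inserts $b_x$ in the trace. Deleting row $(x,n)$ inserts $b_x^\dagger$, and deleting both inserts $b_xb_x^\dagger$. It follows that the entries of $\Pi(B)$ are bounded uniformly in $L$, and that
$$\Pi(B)_{(x,n),(y,n')}\longrightarrow G^\Lambda_{xy}(s)\qquad\text{when }(n-n')\tau\to s\ne0\text{ on the circle}.$$

To obtain (9), let $B'$ be $B$ with the entries joining $\Lambda'$ to $\Lambda\setminus\Lambda'$ set to zero. Then $\Pi(B')$ is block diagonal, and its block on $\Lambda'$ converges to $G^{\Lambda'}$. The nonzero entries of $B-B'$ equal $\tau t$. So (b) is a Riemann sum approximation of (9), and we let $L\to\infty$.

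To obtain (10), let $n\tau\to s$ and apply (a) to the columns $(x,n)$, $(y,n)$ and the rows $(x,n\pm1)$, $(v,0)$. In the limit, the upper sign inserts $n_xb_y$ at time $s$, and the lower sign inserts $(1-n_x)b_y$. The two products on the right of (a) converge to the two terms on the right of (10). ∎

### 2. Estimates on the potential

By (A),
$$\int_{|\xi|\ge\eta}\frac{\rho(\xi)}{|\xi|}\,d\xi=(2\rho_0+o(1))\log\frac1\eta\qquad(\eta\to0).$$
For $\eta=T$, this integral differs from $F(T)$ by a bounded amount. The function $F$ is continuous and strictly decreasing from $\infty$ to $0$. So $T_0$ is well defined and (4) holds.

Substitute $\xi=Tu$ in $F$, and use dominated convergence and Frullani's integral. For fixed $\alpha>0$ this gives
$$F(\alpha T)-F(T)\longrightarrow-2\rho_0\log\alpha\qquad(T\to0).\tag{24}$$

The two sums in (12) have means tending to $1-\epsilon/2$ and $\epsilon/2$ as $\lambda\to0$. Each consists of $K$ independent terms lying between $0$ and $t/\theta_*\le C\lambda^2$. Bernstein's inequality gives
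$$\mathbb P(x\text{ is not good})\le2e^{-c/\lambda^2}\le\theta^{10}.\tag{25}$$

Each quantity in (14), and the second quantity in (7), is a sum over $x$ of bounded functions of the energies within distance two of $x$. At fixed $K$ and $\lambda$ its variance is $O(N)$. By Chebyshev's inequality it is enough to estimate the means.

The first bound in (14) follows from $\mathbb E\gamma_x\le C\ell$.

For the second, write $h_x\le h_x'+h_x''$. Here $h'_x/t$ counts the neighbours with $|\xi|<\theta_*$, and $h''_x/t$ counts those that are not good. The variable $h_x'/t$ is binomial with parameters $K$ and $p\le2\|\rho\|_\infty\theta_*$, and it is independent of $\xi_x$. Since $1/K\le\theta_*$,
$$\mathbb E[\gamma_xh_x'^2]\le C\ell\lambda^2\Big(p^2+\frac pK\Big)\le\frac{C\theta_*^2}\ell .$$
By (25), $\mathbb E[\gamma_xh_x''^2]\le\lambda^2\theta^{10}/\theta_*$, which is much smaller.

For (7), let $\tilde u_x=\chi_{(1-\epsilon)\theta}(\xi_x)\mathbf 1(|\xi_x|\ge\theta_*)$. These variables are independent and at most $1/\theta$. By (24), their common mean is
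$$\mu=F((1-\epsilon)\theta)-O(\theta_*/\theta)=\frac1\lambda+2\rho_0\log\frac1{1-\epsilon}+o(1).$$
With $\tilde u$ in place of $\bar u$, the second quantity in (7) has mean $N\lambda\mu\,(\mu-1/\lambda)$. For $\lambda$ small this exceeds $2\rho_0\epsilon N$. Setting $\tilde u$ to zero at the sites that are not good turns it into $\bar u$. By (25), this lowers the mean by at most $2\lambda\theta^8N$. This proves (7). ∎
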